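\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[A short proof for stochastic parabolic equations]{A short existence proof for stochastic parabolic equations in Musielak--Orlicz spaces with an $N$-function measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
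Gwiazda, Wo\'znicki, Wr\'oblewska-Kami\'nska and Zimmermann proved the existence of solutions to a monotone stochastic parabolic equation with multiplicative noise, whose growth is governed by an $N$-function that is only measurable in time. We give a short, self-contained proof of their theorem. It consists of one Galerkin approximation and one It\^o formula, and the latter follows from a pointwise bound on an explicit test function. The proof needs neither their growth restriction on the $N$-function nor strict monotonicity, and it also gives uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\diff u-\DIV A(t,x,\nabla u)\diff t=h(u)\diff W&\text{in }\Omega\times(0,T)\times D,\\
u=0&\text{on }\Omega\times(0,T)\times\partial D,\\
u(0)=u_0&\text{in }\Omega\times D.
\end{array}\right.
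\end{equation}
Here $D\subset\R^d$ is a bounded Lipschitz domain and $(\Omega,\mathcal F,P)$ carries a normal filtration $(\mathcal F_t)$. The noise is $W=\sum_je_j\beta_j$, where $(e_j)$ is an orthonormal basis of $L^2(D)$ and the $\beta_j$ are independent $(\mathcal F_t)$-Brownian motions. The field $A$ is monotone, and it is tied to an $N$-function $M$ and its conjugate $M^*$ by
\[
M(t,x,\xi)+M^*(t,x,A(t,x,\xi))\le c\,A(t,x,\xi)\cdot\xi+g(t,x).
\]
For $M=|\xi|^p$ the problem belongs to the variational theory of Pardoux \cite{Pardoux} and of Krylov and Rozovskii \cite{KR}. For general $M$ that theory meets two obstacles.
\begin{enumerate}[label=(P\arabic*)]
\item The space $L_M$, in which $\nabla u$ lies, need not be reflexive.
\item It is not a Bochner space in time, so there is no Gelfand triple to supply an It\^o formula. If $M$ is only measurable in $t$, one cannot regularize in time either.
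\end{enumerate}

The deterministic theory for $M$ with some continuity in $(t,x)$ is presented in \cite{book}. Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS} removed the continuity in time. On the stochastic side, variable exponents were treated in \cite{BVWZ}. Marinelli and Scarpa \cite{MS1,MS2} allowed arbitrary growth when $A$ is a subdifferential independent of $(t,x)$.

Existence for \eqref{eq:main} with $M$ measurable in time is due to Gwiazda, Wo\'znicki, Wr\'oblewska-Kami\'nska and Zimmermann \cite[Theorem 3.7]{GWWZ}, and theirs is the only earlier proof we know of. They approximate the noise twice, perturb the operator, and solve the perturbed equation with an It\^o formula in Orlicz spaces. They then subtract the stochastic integral, apply \cite{BGS} for each fixed $\omega$, and prove almost everywhere convergence of the gradients. A second It\^o formula removes the approximations of the noise, and a fixed point argument handles the dependence of $h$ on $u$. Because the stochastic integral is subtracted, its gradient must lie in an Orlicz space. This leads to the restriction $M(t,x,\xi)\le C\exp(B|\xi|^{1+\beta})$ with $\beta<1$.

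Our aim is to show that the Galerkin scheme for \eqref{eq:main} itself converges to a solution, so that these layers can be dropped. Obstacle (P1) is avoided by taking weak limits in $L^1$. For (P2) we prove an It\^o formula in expectation, by way of the test function
\[
\Phi_\delta u=\rho_\delta*\big(\psi_\delta\,G'(\rho_\delta*u)\big).
\]
Here $\rho_\delta$ is a mollifier in space, $G'$ is a smooth truncation, and $\psi_\delta$ cuts off at the boundary \emph{at the same scale} $\delta$. Up to a constant, $|\nabla\Phi_\delta u|$ is bounded both by $1/\delta$ and by a local average of $|\nabla u|$, in the interior and near the boundary alike. Together with a Jensen-type inequality, this bound replaces the approximation results that \cite{GWWZ} imports from \cite{BGS}.

The individual devices have earlier sources. The monotonicity argument with an exponential weight is that of \cite{Pardoux,KR}. Weak $L^1$ compactness is combined with an energy identity in expectation in \cite{MS2}. Minty's argument with bounded test fields is used in \cite{GS,BGS}. Truncating between two mollifications, and the gradient bound $1/\delta$ that results, come from \cite{BGS}; a stochastic version appears in \cite[Section 4]{GWWZ}. Applying the scalar It\^o formula at each point of a mollified process follows Krylov \cite{Krylov}, see also \cite{RWX}. Lemma \ref{lem:jensen} is a form of the key estimate for generalized Orlicz spaces \cite[Theorem 4.3.2]{HH}. Our contribution is the single-scale bound of Lemma \ref{lem:test} and the shorter route to the theorem. No result of \cite{BGS} or \cite{GWWZ} is used in the proofs.

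Section \ref{sec:MO} contains the little we need about Musielak--Orlicz spaces. The assumptions and the theorem are stated in Section \ref{sec:main}, and the theorem is proved in Section \ref{sec:proof}. Appendix \ref{app:ito} proves the It\^o formula and is independent of Section \ref{sec:proof}. Appendix \ref{app:aux} states two textbook results that we quote.

\section{Musielak--Orlicz spaces}\label{sec:MO}

Put $Q_t=(0,t)\times D$ and $Z=\Omega\times Q_T$, and let $\mu=P\otimes\diff t\otimes\diff x$.

\subsection{Definitions}

\begin{Def}
A \emph{Young function} is a convex $m:[0,\infty)\to[0,\infty)$ that vanishes only at $0$, with $m(r)/r\to0$ as $r\to0$ and $m(r)/r\to\infty$ as $r\to\infty$. An \emph{isotropic $N$-function} is a function $M(t,x,r)$ on $Q_T\times[0,\infty)$, measurable in $(t,x)$ and convex in $r$, such that
\[
\overline m(r)\le M(t,x,r)\le m(r)
\]
for two Young functions $\overline m,m$, a.e.\ $(t,x)$ and all $r$. For $\xi,\eta\in\R^d$ we write
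\[
M(t,x,\xi)=M(t,x,|\xi|),\qquad M^*(t,x,\eta)=\sup_{r\ge0}\big(r|\eta|-M(t,x,r)\big).
\]
\end{Def}

We often omit the arguments $(t,x)$. The definition of $M^*$ gives
\begin{equation}\label{eq:young}
|\xi||\eta|\le M(\xi)+M^*(\eta),\qquad M^*(\eta)\ge r|\eta|-m(r)\quad\text{for all }r\ge0.
\end{equation}

\begin{Def}
The space $L_M(Z)$ consists of the measurable $\xi:Z\to\R^d$ such that $\int_ZM(\xi/\lambda)\diff\mu<\infty$ for some $\lambda>0$. The space $L_{M^*}(Z)$ is defined in the same way.
\end{Def}

Both are linear subspaces of $L^1(Z)$. By \eqref{eq:young}, $|\xi||\eta|\in L^1(Z)$ whenever $\xi\in L_M(Z)$ and $\eta\in L_{M^*}(Z)$.

\subsection{Weak convergence}

\begin{lem}\label{lem:compact}
If $\sup_n\int_ZM(\xi_n)\diff\mu<\infty$, then a subsequence of $(\xi_n)$ converges weakly in $L^1(Z)$ to an element of $L_M(Z)$. The same holds with $M^*$ in place of $M$.
\end{lem}

\begin{proof}
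Both $M$ and $M^*$ are superlinear, uniformly in $(t,x)$, by $M\ge\overline m$ and \eqref{eq:young}. So $(\xi_n)$ is uniformly integrable, and the Dunford--Pettis theorem gives the subsequence. The sublevel sets of $\xi\mapsto\int_ZM(\xi)\diff\mu$ are convex, and closed in $L^1(Z)$ by Fatou's lemma. Hence they are weakly closed. The same applies to $M^*$.
\end{proof}

\section{Notation, assumptions, and the main result}\label{sec:main}

We denote the scalar product and norm of $L^2(D)$ by $(\cdot,\cdot)$ and $\|\cdot\|$, and we write $(f,\varphi)=\int_Df\cdot\varphi\diff x$ also for integrable $f$ and bounded $\varphi$. A function on $Z$ is \emph{predictable} if it is measurable for the product of the predictable $\sigma$-field and the Borel $\sigma$-field of $D$. Predictable $L^2(D)$-valued processes, and their gradients when these are integrable, are identified with such functions.

A Hilbert--Schmidt operator $H$ on $L^2(D)$ is identified with $(H_j)_j=(He_j)_j\in L^2(D;\ell^2)$. Thus $\|H\|_{HS}^2=\int_D|H|^2\diff x$, where $|H|^2=\sum_jH_j^2$. Let $\mathcal N^2$ be the Hilbert space of predictable elements of $L^2(Z;\ell^2)$. For $H\in\mathcal N^2$ and $\varphi\in L^2(D)$ we have $(\int_0^tH\diff W,\varphi)=\sum_j\int_0^t(H_j,\varphi)\diff\beta_j$.

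\subsection{Assumptions on $M$, $A$ and $h$}

\begin{Ass}[On $M$]\label{ass:M}
The function $M$ is an isotropic $N$-function, and there are $R,C_0,\delta_0>0$ such that, for a.e.\ $(t,x,y)\in(0,T)\times D\times D$,
\begin{equation}\label{eq:M}
M(t,x,r)\le R\big(1+M(t,y,r)\big)\quad\text{whenever }|x-y|\le\delta_0\text{ and }r|x-y|\le C_0.
\end{equation}
\end{Ass}

\begin{rem}\label{rem:theta}
This follows from \cite[Assumption 3.1]{GWWZ}. There $M(t,x,r)\le\Theta(t,|x-y|,r)M(t,y,r)$, where $\Theta$ is nondecreasing in its last two variables and $\Theta(t,\delta,C/\delta)$ stays bounded as $\delta\to0$, uniformly in $t$. That condition is taken from \cite[Remark 1.17]{BGS}, and the meaning of the uniformity is spelled out in \cite[Assumption 1.16]{BGS}: one has $\Theta(t,\delta,C/\delta)\le R$ for a.e.\ $t$ and all $\delta\le\delta_0$, with $R$ and $\delta_0$ independent of $t$. Taking $\delta=|x-y|$ gives \eqref{eq:M} with $C_0=C$. The additive constant in \eqref{eq:M} makes small $r$ irrelevant, so the variable exponent and double phase functions of \cite[Example 1.18]{BGS} are covered.
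\end{rem}

\begin{Ass}[On $A$]\label{ass:A}
The map $A:Q_T\times\R^d\to\R^d$ has the following properties, for a.e.\ $(t,x)$ and all $\xi,\xi'\in\R^d$.
\begin{enumerate}[label=(A\arabic*)]
\item It is measurable in $(t,x)$ and continuous in $\xi$.
\item $M(\xi)+M^*(A(\xi))\le c\,A(\xi)\cdot\xi+g$, where $c>0$ and $g\in L^\infty(Q_T)$.
\item $(A(\xi)-A(\xi'))\cdot(\xi-\xi')\ge0$.
\end{enumerate}
\end{Ass}

Combining (A2) with the second inequality in \eqref{eq:young} for $r=c|\xi|+1$ gives
\begin{equation}\label{eq:Abound}
|A(t,x,\xi)|\le m(c|\xi|+1)+\|g\|_\infty.
\end{equation}

\begin{Ass}[On $h$]\label{ass:h}
We have $h(u)=\big(h_j(\omega,t,x,u(x))\big)_{j\in\N}$, where the $h_j$ satisfy the following.
\begin{enumerate}[label=(H\arabic*)]
\item Each $h_j:Z\times\R\to\R$ is a Carath\'eodory function, and $h_j(\cdot,\lambda)$ is a predictable $L^2(D)$-valued process for every $\lambda\in\R$.
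\item There are $C_1,C_2>0$ and $C_3\in L^1(D)$ such that, a.e.\ in $Z$ and for all $\lambda,\lambda'\in\R$,
\[
|h(\lambda)|^2\le C_1\lambda^2+C_3,\qquad|h(\lambda)-h(\lambda')|^2\le C_2|\lambda-\lambda'|^2.
\]
\end{enumerate}
\end{Ass}

In particular $h(u)\in\mathcal N^2$ for every predictable $u\in L^2(Z)$. We set $L=\max\{C_1,C_2\}$.

\subsection{Main result}

\begin{Def}\label{def:sol}
A \emph{solution} of \eqref{eq:main} is a predictable $L^2(D)$-valued process
\[
u\in C([0,T];L^2(\Omega\times D))\cap L^1(\Omega\times(0,T);W^{1,1}_0(D))
\]
with $\nabla u\in L_M(Z)$ and $A(\nabla u)\in L_{M^*}(Z)$ such that, for every $t\in[0,T]$, almost surely,
\[
u(t)-u_0-\int_0^t\DIV A(s,x,\nabla u)\diff s=\int_0^th(u)\diff W\quad\text{in }\mathcal D'(D).
\]
\end{Def}

This is \cite[Definition 3.6]{GWWZ} with the additional requirement $A(\nabla u)\in L_{M^*}(Z)$.

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:M}, \ref{ass:A} and \ref{ass:h} hold, and let $u_0\in L^2(\Omega;L^2(D))$ be $\mathcal F_0$-measurable. Then \eqref{eq:main} has a solution $u$, unique up to modification. For every $t\in[0,T]$ it satisfies
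\begin{equation}\label{eq:energy}
\frac12\E\|u(t)\|^2-\frac12\E\|u_0\|^2=-\E\int_{Q_t}A(s,x,\nabla u)\cdot\nabla u\diff x\diff s+\frac12\E\int_0^t\|h(u)\|_{HS}^2\diff s.
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 3.7]{GWWZ}. The energy equality is printed there without the factor $\frac12$ in the last term. This is a misprint, as comparison with the It\^o formula \cite[Theorem A.2]{GWWZ} shows.

Four hypotheses of \cite{GWWZ} are not needed here: the growth restriction on $m$, strict monotonicity, $A(t,x,0)=0$, and countable generation of $\mathcal F$. For instance, we may take $M=a(t,x)(\exp(r^{p(t)})-1)$ and $A=\nabla_\xi M$, where $a$ and $p$ are bounded and measurable, $\inf a>0$ and $p\ge2$.
\end{rem}

\section{Proof of the main result}\label{sec:proof}

\subsection{Galerkin approximation}

The space $C_c^\infty(D)$ is separable in the norm of $C^1(\overline D)$. Applying the Gram--Schmidt process to a dense sequence, we obtain an orthonormal basis $(w_i)\subset C_c^\infty(D)$ of $L^2(D)$ whose span is $C^1$-dense in $C_c^\infty(D)$. Let $P_n$ be the orthogonal projection onto $V_n=\operatorname{span}\{w_1,\dots,w_n\}$. We seek a continuous adapted $V_n$-valued process $u_n$ such that, with $A_n=A(\nabla u_n)$,
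\begin{equation}\label{eq:galerkin}
(u_n(t),w_i)=(u_0,w_i)-\int_0^t(A_n,\nabla w_i)\diff s+\sum_{j\le n}\int_0^t(h_j(u_n),w_i)\diff\beta_j,\qquad i\le n.
\end{equation}
This is a stochastic differential equation in $V_n\cong\R^n$. After a change on a null set of $(\omega,t)$, its coefficients satisfy the hypotheses of Proposition \ref{prop:sde}. Indeed, they are locally bounded and continuous by (A1), \eqref{eq:Abound} and (H2). The monotonicity condition follows from (A3) and (H2). The coercivity condition follows from (H2) and the bound $c\,A(\xi)\cdot\xi\ge-\|g\|_\infty$. So $u_n$ exists.

\subsection{A priori bounds}

Set
\[
q_n=2A_n\cdot\nabla u_n+Lu_n^2-|h(u_n)|^2.
\]
By (A2), (H2) and $L\ge C_1$,
\begin{equation}\label{eq:qlower}
q_n\ge\frac2c\big(M(\nabla u_n)+M^*(A_n)-g\big)-C_3.
\end{equation}
Apply the finite-dimensional It\^o formula to $e^{-Lt}\|u_n(t)\|^2$. Since $P_n$ is a contraction, we get
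\[
e^{-Lt}\|u_n(t)\|^2+\int_{Q_t}e^{-Ls}q_n\diff x\diff s\le\|u_0\|^2+N_n(t),
\]
where $N_n$ is a continuous local martingale with $N_n(0)=0$. By \eqref{eq:qlower}, $N_n$ is bounded below by the integrable variable $-\|u_0\|^2-\mathrm{const}$. Localization and Fatou's lemma therefore give $\E N_n(t)\le0$, and so
\begin{equation}\label{eq:energyn}
e^{-Lt}\,\E\|u_n(t)\|^2+\E\int_{Q_t}e^{-Ls}q_n\diff x\diff s\le\E\|u_0\|^2.
\end{equation}
Using \eqref{eq:qlower} once more, we conclude that
\begin{equation}\label{eq:apriori}
\sup_n\Big(\sup_{t\le T}\E\|u_n(t)\|^2+\int_Z\big(M(\nabla u_n)+M^*(A_n)\big)\diff\mu\Big)<\infty.
\end{equation}

\subsection{Convergence of the approximation}

By \eqref{eq:apriori}, Lemma \ref{lem:compact} and (H2), along a subsequence,
\begin{equation}\label{eq:weak}
\nabla u_n\rightharpoonup\zeta\ \text{ and }\ A_n\rightharpoonup\chi\ \text{ in }L^1(Z),\qquad h(u_n)\rightharpoonup H\ \text{ in }\mathcal N^2,
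\end{equation}
with $\zeta\in L_M(Z)$ and $\chi\in L_{M^*}(Z)$. The limits are predictable, because predictable functions form a closed subspace. The truncated sequences $(h_j(u_n)\mathbf 1_{j\le n})_j$ also converge weakly to $H$.

Both integrals in \eqref{eq:galerkin} are bounded linear maps of their integrands into $L^1(\Omega)$, so they are weakly continuous. Hence, for each $i$ and $t$, the variables $(u_n(t),w_i)$ converge weakly in $L^1(\Omega)$ to
\[
X_i(t)=(u_0,w_i)-\int_0^t(\chi,\nabla w_i)\diff s+\Big(\int_0^tH\diff W,w_i\Big).
\]
The products $Yw_i$ with $Y\in L^\infty(\Omega)$ span a dense subspace of $L^2(\Omega\times D)$, and $u_n(t)$ is bounded in that space. Consequently
\begin{equation}\label{eq:weakt}
u_n(t)\rightharpoonup u(t):=\sum_iX_i(t)w_i\quad\text{in }L^2(\Omega\times D),\text{ for every }t\in[0,T].
\end{equation}
We put $u(t)=0$ where the series diverges, which for each $t$ is a null event. The $X_i$ are continuous and adapted, so $u$ is a predictable $L^2(D)$-valued process. Moreover $u(0)=u_0$ and $\sup_t\E\|u(t)\|^2<\infty$.

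By dominated convergence in $t$, \eqref{eq:weakt} gives $u_n\rightharpoonup u$ in $L^2(Z)$. The pairs $(v,\nabla v)$ with $v\in L^1(\Omega\times(0,T);W^{1,1}_0(D))$ form a closed, hence weakly closed, subspace of $L^1(Z)^{1+d}$. Therefore $u\in L^1(\Omega\times(0,T);W^{1,1}_0(D))$ and $\nabla u=\zeta$. Finally, the span of the $w_i$ is $C^1$-dense, so for each $t$ the identities $(u(t),w_i)=X_i(t)$ yield, almost surely,
\begin{equation}\label{eq:limit}
u(t)=u_0+\int_0^t\DIV\chi\diff s+\int_0^tH\diff W\quad\text{in }\mathcal D'(D).
\end{equation}

Theorem \ref{thm:ito} now applies. It shows that $u\in C([0,T];L^2(\Omega\times D))$ and that
\begin{equation}\label{eq:energylim}
\E\|u(t)\|^2=\E\|u_0\|^2+\E\int_{Q_t}\big(|H|^2-2\chi\cdot\nabla u\big)\diff x\diff s,\qquad t\in[0,T].
\end{equation}

\subsection{Identification of the limits}

It remains to show that $H=h(u)$ and $\chi=A(\nabla u)$. Put $\diff\nu=e^{-Lt}\diff\mu$ and
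\[
q=2\chi\cdot\nabla u+Lu^2-|H|^2.
\]
By \eqref{eq:energylim} and the product rule for absolutely continuous functions,
\[
e^{-LT}\,\E\|u(T)\|^2+\int_Zq\diff\nu=\E\|u_0\|^2.
\]
By \eqref{eq:weakt}, $\E\|u(T)\|^2\le\liminf_n\E\|u_n(T)\|^2$. Comparison with \eqref{eq:energyn} gives
\begin{equation}\label{eq:limsup}
\limsup_n\int_Zq_n\diff\nu\le\int_Zq\diff\nu.
\end{equation}

Let $\eta:Z\to\R^d$ be bounded and measurable. Then $A(\eta)$ is bounded, by \eqref{eq:Abound}. By (A3), (H2) and $L\ge C_2$,
\[
0\le2(A_n-A(\eta))\cdot(\nabla u_n-\eta)+L|u_n-u|^2-|h(u_n)-h(u)|^2.
\]
The right-hand side equals $q_n$ plus an affine function of $(\nabla u_n,A_n,u_n,h(u_n))$. The coefficients of the first two entries are bounded, and those of the last two are square integrable. We integrate against $\nu$, use \eqref{eq:limsup} for $q_n$, and use the weak convergences for the affine part. The result is
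\begin{equation}\label{eq:minty}
\int_Z|H-h(u)|^2\diff\nu\le2\int_Z(\chi-A(\eta))\cdot(\nabla u-\eta)\diff\nu.
\end{equation}

Fix $\xi\in\R^d$ and a measurable set $S\subset Z$. Choose $\eta=\xi$ on $S$ and $\eta=\nabla u\,\mathbf 1_{\{|\nabla u|\le k\}}$ outside $S$. Outside $S$ the integrand on the right is $(\chi-A(0))\cdot\nabla u\,\mathbf 1_{\{|\nabla u|>k\}}$. Its integral tends to $0$ as $k\to\infty$, because $(\chi-A(0))\cdot\nabla u$ is integrable. Hence
\[
\int_Z|H-h(u)|^2\diff\nu\le2\int_S(\chi-A(\xi))\cdot(\nabla u-\xi)\diff\nu.
\]
Taking $S=\emptyset$ gives $H=h(u)$. Since $S$ is arbitrary, at almost every point of $Z$ we have
\[
(\chi-A(\xi))\cdot(\nabla u-\xi)\ge0
\]
for all $\xi\in\mathbb Q^d$, and then for all $\xi\in\R^d$ by continuity. At such a point take $\xi=\nabla u+\tau(\chi-A(\nabla u))$, divide by $\tau>0$, and let $\tau\to0$. This gives $|\chi-A(\nabla u)|^2\le0$.

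Thus \eqref{eq:limit} says that $u$ is a solution, and \eqref{eq:energylim} is \eqref{eq:energy}.

\subsection{Uniqueness}

Let $u$ and $v$ be solutions. Apply Theorem \ref{thm:ito} to $u-v$, with $\alpha=A(\nabla u)-A(\nabla v)$ and $H=h(u)-h(v)$. By (A3) and (H2),
\[
\E\|u(t)-v(t)\|^2\le L\int_0^t\E\|u(s)-v(s)\|^2\diff s.
\]
Gronwall's lemma gives $u(t)=v(t)$ almost surely, for every $t$. This completes the proof of Theorem \ref{thm:main}. \qed

\appendix

\section{It\^o's formula in Musielak--Orlicz spaces}\label{app:ito}

Functions on $D$ are extended by zero to $\R^d$, and $\av{f}{B}=|B|^{-1}\int_Bf\diff y$ is the average over a ball $B$. The first lemma is the only place where \eqref{eq:M} is used.

\begin{lem}\label{lem:jensen}
Under Assumption \ref{ass:M}, the following holds for a.e.\ $(t,x)$. Let $0\le f\in L^1(D)$, let $B=B(x,\varepsilon)$ with $\varepsilon\le\delta_0$, and let $0\le r\le\min\{C_0/\varepsilon,\frac12\av{f}{B}\}$. Then
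\[
M(t,x,r)\le R+R\av{M(t,\cdot,f)}{B}.
\]
\end{lem}

\begin{proof}
We may assume $r>0$. Put $\theta=r^{-1}f\,\mathbf 1_{\{f\ge r\}}$. Then $\theta\ge f/r-1$, so $\av{\theta}{B}\ge1$. Since $M(t,y,\cdot)$ is convex and vanishes at $0$, we have $\theta(y)M(t,y,r)\le M(t,y,f(y))$. By \eqref{eq:M}, for a.e.\ $y\in B\cap D$,
\[
\theta(y)M(t,x,r)\le R\,\theta(y)+R\,M(t,y,f(y)).
\]
Average over $B$, noting that $\theta=0$ outside $D$, and divide by $\av{\theta}{B}\ge1$.
\end{proof}

Fix an even function $0\le\rho\in C_c^\infty(B(0,1))$ with integral $1$. Write $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$, and let $f^\delta=\rho_\delta*f$ be the mollification in space. For $k\in\N$ let
\[
G_k(z)=k\sqrt{k^2+z^2}-k^2.
\]
Then
\[
0\le G_k(z)\le\tfrac12z^2,\qquad|G_k'(z)|\le\min\{k,|z|\},\qquad0\le G_k''\le1,
\]
and $G_k(z)\to\frac12z^2$, $G_k''(z)\to1$ as $k\to\infty$. Let
\[
\psi_\delta(x)=\min\big\{1,\big(\delta^{-1}\dist(x,\R^d\setminus D)-2\big)_+\big\}.
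\]
This function vanishes within distance $2\delta$ of $\R^d\setminus D$, equals $1$ beyond distance $3\delta$, and satisfies $|\nabla\psi_\delta|\le1/\delta$. For fixed $k$ we define
\[
\Phi_\delta v=\big(\psi_\delta\,G_k'(v^\delta)\big)^\delta\in C_c^\infty(D).
\]

\begin{lem}\label{lem:test}
There are $K=K(k,\rho,D)$ and $\delta_1=\delta_1(D)>0$ such that, for all $v\in W^{1,1}_0(D)$, $x\in D$ and $\delta\le\delta_1$,
\begin{equation}\label{eq:test}
|\nabla\Phi_\delta v(x)|\le K\min\Big\{\frac1{5\delta},\ \av{|\nabla v|}{B(x,5\delta)}\Big\}.
\end{equation}
Moreover, $\nabla\Phi_\delta v\to G_k''(v)\nabla v$ a.e.\ in $D$ as $\delta\to0$.
\end{lem}

\begin{proof}
Below, $C$ depends only on $\rho$ and $D$. The first bound holds because $|\psi_\delta G_k'(v^\delta)|\le k$ and $\|\nabla\rho_\delta\|_{L^1}\le C/\delta$.

For the second bound, let $B=B(x,5\delta)$. The extension of $v$ by zero lies in $W^{1,1}(\R^d)$, so
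\begin{equation}\label{eq:gradient}
\nabla\Phi_\delta v(x)=\int_{B(x,\delta)}\rho_\delta(x-y)\Big(\psi_\delta\,G_k''(v^\delta)(\nabla v)^\delta+G_k'(v^\delta)\nabla\psi_\delta\Big)(y)\diff y.
\end{equation}
For every locally integrable $f$ on $\R^d$,
\begin{equation}\label{eq:moll}
\sup_{y\in B(x,\delta)}|f^\delta(y)|\le C\av{|f|}{B}.
\end{equation}
Hence the first term in the bracket is at most $C\av{|\nabla v|}{B}$ in modulus. The second is at most $C\delta^{-1}\av{|v|}{B}$, and it vanishes unless $\dist(x,\partial D)\le4\delta$. In that case $B$ contains a ball $B(z,\delta)$ with $z\in\partial D$. Since $D$ is Lipschitz, it satisfies a uniform exterior cone condition. So there are $\gamma,\delta_1>0$, depending only on $D$, such that $|B\setminus D|\ge\gamma|B|$ when $\delta\le\delta_1$. As $v=0$ on $B\setminus D$, Proposition \ref{prop:poincare} gives $\delta^{-1}\av{|v|}{B}\le C\av{|\nabla v|}{B}$. This proves \eqref{eq:test}.

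Now let $x\in D$ be a Lebesgue point of both $v$ and $\nabla v$. For small $\delta$ we have $\psi_\delta=1$ on $B(x,\delta)$. Apply \eqref{eq:moll} to $v-v(x)$ and to $\nabla v-\nabla v(x)$. It shows that the bracket in \eqref{eq:gradient} differs from $G_k''(v(x))\nabla v(x)$ by $o(1)$, uniformly on $B(x,\delta)$. This gives the convergence.
\end{proof}

\begin{thm}\label{thm:ito}
Let Assumption \ref{ass:M} hold, let $H\in\mathcal N^2$, and let $\alpha\in L_{M^*}(Z)$ be predictable. Let $u$ be a predictable $L^2(D)$-valued process with
\[
\sup_{t\le T}\E\|u(t)\|^2<\infty,\qquad u\in L^1(\Omega\times(0,T);W^{1,1}_0(D)),\qquad\nabla u\in L_M(Z).
\]
Suppose that for every $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:itoeq}
u(t)=u(0)+\int_0^t\DIV\alpha\diff s+\int_0^tH\diff W\quad\text{in }\mathcal D'(D).
\end{equation}
Then $u\in C([0,T];L^2(\Omega\times D))$ and, for every $t\in[0,T]$,
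\begin{equation}\label{eq:ito}
\E\|u(t)\|^2=\E\|u(0)\|^2+\E\int_{Q_t}\big(|H|^2-2\alpha\cdot\nabla u\big)\diff x\diff s.
\end{equation}
\end{thm}

\begin{proof}
The statement is unchanged if $u$, $\alpha$ and $H$ are multiplied by the same positive constant. We may therefore assume that $F=M(\nabla u)$ and $M^*(\alpha)$ belong to $L^1(Z)$. Fix $t$ and $k$.

\emph{Step 1: the scalar It\^o formula.} Let $x$ be a point with $\psi_\delta(x)>0$. Testing \eqref{eq:itoeq} with $\rho_\delta(x-\cdot)\in C_c^\infty(D)$ shows that $u^\delta(\cdot,x)$ is a modification of the real continuous semimartingale
\[
u^\delta(0,x)+\int_0^\cdot\DIV\alpha^\delta(s,x)\diff s+\sum_j\int_0^\cdot H_j^\delta(s,x)\diff\beta_j.
\]
The two processes are jointly measurable, so they also agree $P\otimes\diff t$-a.e. Apply It\^o's formula with $G_k$ and take expectations. The stochastic integral has mean zero, because $G_k'$ is bounded. Now multiply by $\psi_\delta(x)$ and integrate in $x$. By Fubini's theorem and the evenness of $\rho$,
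\[
\int_D\psi_\delta\,G_k'(u^\delta)\DIV\alpha^\delta\diff x=-\int_D\alpha\cdot\nabla\Phi_\delta u\diff x.
\]
We obtain
\begin{multline}\label{eq:itodelta}
\E\int_D\psi_\delta\big(G_k(u^\delta(t))-G_k(u^\delta(0))\big)\diff x\\
=\E\int_{Q_t}\Big(\tfrac12\psi_\delta\,G_k''(u^\delta)|H^\delta|^2-\alpha\cdot\nabla\Phi_\delta u\Big)\diff x\diff s.
\end{multline}

\emph{Step 2: the limit $\delta\to0$, along a sequence.} Put $\lambda=K\max\{2,1/C_0\}$ and let $\delta\le\min\{\delta_1,\delta_0/5\}$. By \eqref{eq:test}, Lemma \ref{lem:jensen} applies at a.e.\ point of $Z$ with $f=|\nabla u|$, $\varepsilon=5\delta$ and $r=|\nabla\Phi_\delta u|/\lambda$. Together with \eqref{eq:young} it gives
\[
|\alpha\cdot\nabla\Phi_\delta u|\le\lambda\big(M^*(\alpha)+M(r)\big)\le\lambda\big(M^*(\alpha)+R+R\av{F}{B(x,5\delta)}\big).
\]
The averages of $F$ converge to $F$ in $L^1(Z)$, so the left-hand side is uniformly integrable. By Lemma \ref{lem:test} and Vitali's theorem,
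\[
\alpha\cdot\nabla\Phi_\delta u\to G_k''(u)\,\alpha\cdot\nabla u\quad\text{in }L^1(Z).
\]
Next, $|H^\delta|^2\to|H|^2$ in $L^1(Z)$, while $\psi_\delta G_k''(u^\delta)\to G_k''(u)$ boundedly and almost everywhere. Finally, $G_k$ is Lipschitz and $u^\delta(s)\to u(s)$ in $L^2(\Omega\times D)$ for every $s$. Thus \eqref{eq:itodelta} becomes
\[
\E\int_D\big(G_k(u(t))-G_k(u(0))\big)\diff x=\E\int_{Q_t}G_k''(u)\Big(\tfrac12|H|^2-\alpha\cdot\nabla u\Big)\diff x\diff s.
\]
Since $\alpha\cdot\nabla u\in L^1(Z)$, dominated convergence as $k\to\infty$ gives \eqref{eq:ito}.

\emph{Step 3: continuity.} By \eqref{eq:itoeq}, the function $t\mapsto\E[Y(u(t),\varphi)]$ is continuous for all $Y\in L^\infty(\Omega)$ and $\varphi\in C_c^\infty(D)$. The products $Y\varphi$ span a dense subspace of $L^2(\Omega\times D)$, in which $u(t)$ is bounded. So $u$ is weakly continuous with values in this Hilbert space. Its norm is continuous by \eqref{eq:ito}, and hence $u$ is strongly continuous.
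\end{proof}

\section{Auxiliary propositions}\label{app:aux}

The first result is a special case of \cite[Theorem 3.1.1]{LR}.

\begin{prop}\label{prop:sde}
Let $b(\omega,t,v)\in\R^n$ and $\sigma(\omega,t,v)\in\R^{n\times n}$ be progressively measurable in $(\omega,t)\in\Omega\times[0,T]$, continuous in $v\in\R^n$, and bounded when $v$ ranges over a bounded set. Suppose that, for some constant $C$ and all $\omega,t,v,v'$,
\begin{align*}
2(b(v)-b(v'))\cdot(v-v')+|\sigma(v)-\sigma(v')|^2&\le C|v-v'|^2,\\
2b(v)\cdot v+|\sigma(v)|^2&\le C(1+|v|^2),
\end{align*}
where $|\sigma|$ is the Hilbert--Schmidt norm. Then, for every $\mathcal F_0$-measurable initial value, the equation $\diff X=b(X)\diff t+\sigma(X)\diff(\beta_1,\dots,\beta_n)$ has a continuous adapted solution on $[0,T]$.
\end{prop}

\begin{prop}\label{prop:poincare}
Let $B\subset\R^d$ be a ball of radius $\varepsilon$, and let $v\in W^{1,1}(B)$ vanish on a set of measure at least $\gamma|B|$, where $\gamma>0$. Then $\av{|v|}{B}\le C(d,\gamma)\,\varepsilon\av{|\nabla v|}{B}$.
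\end{prop}

\begin{proof}
Let $\bar v=\av{v}{B}$. Poincar\'e's inequality on balls \cite[Section 4.5]{EG} gives $\av{|v-\bar v|}{B}\le C(d)\,\varepsilon\av{|\nabla v|}{B}$. Integrating over the zero set of $v$ gives $\gamma|\bar v|\le\av{|v-\bar v|}{B}$. The claim follows from the triangle inequality.
\end{proof}

\end{document}
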